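\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{The Optimal Constant in the Lei--Lin Estimate for the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional Navier-Stokes equations have a global mild solution whenever the $\X^{-1}$ norm of the data is at most $R_*\mu$, where $\mu$ is the viscosity and $R_*=3.1278\ldots$ is explicit. This is the largest constant for which the a priori estimate of Lei and Lin holds. Global existence persists slightly beyond $R_*\mu$, whereas no a priori bound in $\X^{-1}$ holds beyond $24\mu$.
\end{abstract}

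\section{The Result}

We consider the Cauchy problem in $\mathbb{R}_+\times\mathbb{R}^3$
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\mu\Delta v,\qquad \nabla\cdot v=0,\qquad v(0)=v_0,
\end{equation}
with viscosity $\mu>0$. All velocity fields are real and divergence free. We write $f=\int\widehat f(\xi)e^{ix\cdot\xi}d\xi$, so that $\widehat{fg}=\widehat f*\widehat g$, and we denote by $\X^j$ the space with norm
\[
\|f\|_j=\int_{\mathbb{R}^3}|\xi|^j|\widehat f(\xi)|\,d\xi .
\]
Here $|\cdot|$ is the Euclidean norm. Let $\mathbb{P}$ be the Leray projection, $P_\xi$ its symbol, and $\NL(v)=\mathbb{P}\nabla\cdot(v\otimes v)$.

Small data in a critical space generate global solutions. This was shown by Fujita and Kato \cite{FK} in $\dot H^{1/2}$, by Kato \cite{Kato} in $L^3$, and by Koch and Tataru \cite{KT} in ${\rm BMO}^{-1}$. Lei and Lin \cite{LL} obtained the explicit condition $\|v_0\|_{-1}<\mu$, under which the $\X^{-1}$ norm decreases. Recently Zhang and Liu \cite{ZL} reached $\frac{3\sqrt3}2\mu\approx2.598\mu$. They used the symmetrized multiplier of \cite{DPT} and paired the output frequencies $\eta+\zeta$ and $\eta-\zeta$. Their bound is optimal for a single pair of frequencies. They left open the best constant in the resulting norm inequality, and the maximal radius of global existence. We answer the first question and obtain partial results on the second. Put
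\begin{equation}\label{Rstar}
S(\tau)=\frac1{\sqrt{1+e^{-2\tau}}},\qquad
R_*=\min_{\tau\in\mathbb{R}}\frac{4(1+\cosh\tau)}{1+2S(\tau)}=3.1278\ldots
\end{equation}

\begin{thm}\label{thm1}
{\rm(i)} If $\|v_0\|_{-1}\le R_*\mu$, then \eqref{NS} is globally well-posed in $C(\mathbb{R}_+;\X^{-1})\cap L^1(\mathbb{R}_+;\X^1)$, and for all $t\ge0$
\begin{equation}\label{est}
\|v(t)\|_{-1}+\Big(\mu-\frac{\|v_0\|_{-1}}{R_*}\Big)\int_0^t\|v(s)\|_1\,ds\le\|v_0\|_{-1}.
\end{equation}

{\rm(ii)} The constant is optimal. For each $R>R_*$ there is a Schwartz datum with $\|v_0\|_{-1}=R\mu$ and $\|v(t)\|_{-1}>\|v_0\|_{-1}$ for all small $t>0$.

{\rm(iii)} Nevertheless, there is an absolute $\delta>0$ such that global well-posedness holds for $\|v_0\|_{-1}\le(R_*+\delta)\mu$, with $\sup_t\|v(t)\|_{-1}\le3.2\mu$.
\end{thm}

The heart of the proof is the sharp inequality
\begin{equation}\label{sharp}
\|\NL(v)\|_{-1}\le R_*^{-1}\|v\|_{-1}\|v\|_1 .
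\end{equation}
It improves on the single-pair bound because the modes of one field cannot all interact optimally with each other. We measure this by adding kernels with nonnegative double integral, in the spirit of the linear programming bounds of \cite{DGS}.

One would like to remove the smallness condition, replacing \eqref{est} by some bound $\|v(t)\|_{-1}\le F(\|v_0\|_{-1})$. This is impossible.

\begin{thm}\label{thm2}
Let $R>24$. For every velocity field $w\in\X^{-1}$ and every $\varepsilon>0$ there are a datum with $\|v_0\|_{-1}<R\mu$ and a time $t<\varepsilon$ in its lifespan such that $\|v(t)-w\|_{-1}<\varepsilon$.
\end{thm}

The mechanism here is Palasek's inverse cascade \cite{Pal}, which iterates the interaction used by Bourgain and Pavlovi\'c \cite{BP}. Palasek reaches arbitrary single-mode shear flows from a ball of radius $10^5$ in $B^{-1}_{\infty,1}(\mathbb{T}^3)$, and suggests that general targets are possible. What is added here is the space $\X^{-1}$, the arbitrary target and the radius $24$.

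Thus the largest radius on which solutions are uniformly bounded lies in $(R_*\mu,24\mu]$. We do not determine it, and we do not decide whether an individual solution can blow up.

\section{Proof of Theorem \ref{thm1}}

By scaling we take $\mu=1$ from now on. We first recall the local theory (\cite{ZY}, see also \cite[Section 3]{ZL}). One has
\[
\|\mathbb{P}\nabla\cdot(u\otimes v)\|_{-1}\le\|u\|_0\|v\|_0,\quad \|v\|_0^2\le\|v\|_{-1}\|v\|_1,\quad \|e^{t\Delta}f\|_{L^2\X^0}\le\|f\|_{-1}.
\]
A contraction in $L^2(0,T;\X^0)$ therefore gives a unique local solution in $C\X^{-1}\cap L^1\X^1$ for any datum. It continues as long as $\int\|v\|_0^2dt$ is finite.

If $\partial_tu-\Delta u+\NL(u)=F$, the difference $z=v-u$ satisfies
\begin{equation}\label{stab}
\tfrac d{dt}\|z\|_{-1}+\big(\tfrac12-\|z\|_{-1}\big)\|z\|_1\le2\|u\|_0^2\|z\|_{-1}+\|F\|_{-1}.
\end{equation}
So if $d=\|z(0)\|_{-1}+\|F\|_{L^1\X^{-1}}$ is small in terms of $\|u\|_{L^2\X^0}$, then $v$ exists as long as $u$ does and $\sup\|z\|_{-1}=O(d)$. In particular solutions depend continuously on the data.

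Assume \eqref{sharp} for the moment. From $\partial_t|\widehat v|+|\xi|^2|\widehat v|\le|\widehat{\NL(v)}|$ we get
\begin{equation}\label{ode}
\tfrac d{dt}\|v\|_{-1}\le\|\NL(v)\|_{-1}-\|v\|_1\le R_*^{-1}\big(\|v\|_{-1}-R_*\big)\|v\|_1 .
\end{equation}
By Gronwall's lemma the condition $\|v\|_{-1}\le R_*$ persists. Hence the norm is nonincreasing and \eqref{est} holds. If $\|v_0\|_{-1}<R_*$, this bounds $\int\|v\|_0^2dt$, and the solution is global. Global existence at the endpoint is contained in (iii). It remains to prove \eqref{sharp}, (ii) and (iii).

\subsection*{Pairs of modes}

Let $\Lambda=2/R_*$ and $\lambda=\Lambda-\frac12$. By \eqref{Rstar},
\begin{equation}\label{tangent}
S(\tau)\le\Lambda\cosh\tau+\lambda ,
\end{equation}
with tangency at a point $\tau_*>0$, which is unique because $S$ is concave on $\mathbb{R}_+$. One finds $0.3946<\tau_*<0.3948$ and $0.63940<\Lambda<0.63942$. All decimals below are rounded in the safe direction.

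Fix $v\ne0$ and put $d\nu=|\widehat v|d\xi$. For frequencies $\eta,\zeta$ let $a=\widehat v(\eta)/|\widehat v(\eta)|$, $b=\widehat v(\zeta)/|\widehat v(\zeta)|$, $\xi=\eta+\zeta$, $\tau=\log(|\zeta|/|\eta|)$, and
\[
\kappa(\eta,\zeta)=\frac{|P_\xi[(a\cdot\xi)b+(b\cdot\xi)a]|}{|\xi|},\qquad
\kappa_\pm=\kappa(\eta,\pm\zeta),\qquad\bar\kappa=\frac{\kappa_++\kappa_-}2 .
\]
Splitting $a$ and $b$ along and across $\xi$ shows that $\kappa\le1$. Symmetrizing the convolution and using that $\nu$ is even, we have, as in \cite{ZL},
\begin{equation}\label{pair}
2\|\NL(v)\|_{-1}\le\iint\bar\kappa\,d\nu d\nu,\qquad\|v\|_{-1}\|v\|_1=\iint\cosh\tau\,d\nu d\nu .
\end{equation}

All our kernels are symmetric in $(\eta,\zeta)$ and even in $\zeta$. We may therefore assume $\tau\ge0$ and $c=\cos\angle(\eta,\zeta)\ge0$. Set
\[
\sigma=\sqrt{1-c^2},\quad s=S(\tau),\quad r=S(-\tau),\quad h=2rs=\sech\tau,\quad T=s^2-r^2 .
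\]
Then $r^2+s^2=h^2+T^2=1$ and $|\eta|:|\zeta|=r:s$. With a unit normal $\mathbf n$ to $\eta$ and $\zeta$, write
\[
a=a_1\,\mathbf n\times\frac\eta{|\eta|}+a_2\mathbf n,\qquad b=b_1\,\mathbf n\times\frac\zeta{|\zeta|}+b_2\mathbf n .
\]
Let $\psi,\psi'$ be the arguments of $a_1\bar a_2$ and $b_1\bar b_2$, and put
\begin{gather*}
X=|a_1b_1|,\quad Y=|a_2b_2|,\quad A=|a_1b_2|,\quad B=|a_2b_1|,\quad \Pi=XY=AB,\\
\epsilon_1=\cos\psi\cos\psi',\qquad\epsilon_2=\sin\psi\sin\psi'.
\end{gather*}
Thus $X^2+Y^2+A^2+B^2=1$ and $|\epsilon_1|+|\epsilon_2|\le1$.

When $|\eta|=r$ and $|\zeta|=s$, we have $|\xi|^2=1+hc$. The vector in the definition of $\kappa$ then has components $\sigma(sa_1b_2-ra_2b_1)$ along $\mathbf n$ and $\sigma Ta_1b_1/|\xi|$ along $\mathbf n\times\xi/|\xi|$. Doing the same for $(-\zeta,\bar b)$, we obtain $\kappa_\pm^2=w_\pm F_\pm$, where
\begin{equation}\label{kappa}
w_\pm=\frac{\sigma^2}{1\pm hc},\qquad F_\pm=\frac{T^2X^2}{1\pm hc}+s^2A^2+r^2B^2-h\Pi(\epsilon_2\pm\epsilon_1).
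\end{equation}

\subsection*{Three kernels}

To the mode $(\eta,a)$ we attach
\begin{gather*}
U=\frac{\eta\otimes\eta}{|\eta|^2}-\frac I3,\qquad
\Sigma=2\operatorname{Re}(a\otimes\bar a)-I+\frac{\eta\otimes\eta}{|\eta|^2},\qquad
Z=\frac{\sqrt3U+i\Sigma}2,\\
\omega=\frac{i\eta}{|\eta|}\cdot(a\times\bar a),\qquad
g=\max\Big\{-1,\min\Big\{1,\frac2{\tau_*}\log\frac{|\eta|}{\rho_0}\Big\}\Big\}.
\end{gather*}
We choose $\rho_0$ so that $\int g\,d\nu=0$. Primes denote the same objects for $(\zeta,b)$. With $\vartheta=\tau/\tau_*$ and $\phi=\pi\vartheta/3$, define
\[
H_1=\tfrac12(\Sigma-gU):(\Sigma'-g'U')-\tfrac13gg',\quad
H_2=\operatorname{Re}\big(e^{i\phi}Z:\overline{Z'}\big),\quad H_3=h\,\omega\omega'.
\]
Each has nonnegative integral against $d\nu d\nu$. For $H_1$ and $H_2$ the integral is a squared norm. For $H_3$ we use that $\sech$ has a positive Fourier transform.

Let $\alpha=|a_1|^2-|a_2|^2$ and $\beta=|b_1|^2-|b_2|^2$. In the above frames
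\begin{gather*}
U:U'=\tfrac23-\sigma^2,\qquad\Sigma:U'=\sigma^2\alpha,\qquad U:\Sigma'=\sigma^2\beta,\\
\Sigma:\Sigma'=(1+c^2)\alpha\beta+8c\Pi\epsilon_1,\qquad\omega\omega'=4\Pi\epsilon_2 .
\end{gather*}
Hence $H_1=\alpha\beta+4c\Pi\epsilon_1-\frac{\sigma^2}2(\alpha+g)(\beta+g')$, and the last product equals
\[
(1+g)(1+g')X^2+(1-g)(1-g')Y^2-(1+g)(1-g')A^2-(1-g)(1+g')B^2 .
\]
We have $0\le g'-g\le2\vartheta$, with equality on the right unless $g=-1$ or $g'=1$. It follows that
\begin{align*}
H_1&\le X^2+Y^2-A^2-B^2+4c\Pi\epsilon_1+\tfrac{\sigma^2}2\big[(1-\vartheta)_+^2A^2+\min\{2,1+\vartheta\}^2B^2\big],\\
H_2&=\big[c^2(X^2+Y^2)+2c\Pi\epsilon_1\big]\cos\phi-\sigma^2\big[A^2\cos\tfrac{\pi(1-\vartheta)}3+B^2\cos\tfrac{\pi(1+\vartheta)}3\big].
\end{align*}
Put $N=\Lambda\cosh\tau$, $P=N+\frac\lambda2$, and, for real $\tau$,
\[
V(\tau)=N+\tfrac\lambda2\big[1-\tfrac12(1-\vartheta)_+^2+\cos\tfrac{\pi(1-\vartheta)}3\big].
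\]
We have shown that $N-\frac\lambda2(H_1+H_2)-0.13H_3\ge\M$, where
\begin{gather*}
\M=m(X^2+Y^2)+m_AA^2+m_BB^2-2\Pi(c\ell\epsilon_1+0.26h\epsilon_2),\\
m=N-\tfrac\lambda2(1+c^2\cos\phi),\qquad\ell=\lambda(1+\tfrac12\cos\phi),\\
m_A=c^2P+\sigma^2V(\tau),\quad m_B=c^2P+\sigma^2V_-,\quad V_-=\max\{V(-\tau),N-\lambda\}.
\end{gather*}
Note that $m,m_A,m_B\ge N-\lambda$. Integrating gives
\begin{equation}\label{intM}
\iint\M\,d\nu d\nu\le\Lambda\|v\|_{-1}\|v\|_1 .
\end{equation}
In view of \eqref{pair}, inequality \eqref{sharp} is a consequence of the next lemma.

\begin{lem}\label{lem}
One has $\bar\kappa<\M$ unless $(\tau,c)=(0,1)$ or $(\tau,c)=(\tau_*,0)$.
\end{lem}

\subsection*{Proof of Lemma \ref{lem}}

\textit{Step 1. Inequalities in $\tau$.} We claim that for $\tau\ge0$
\begin{equation}\label{V}
V(\tau)>s\ \ (\tau\ne\tau_*),\qquad V(\tau_*)=S(\tau_*),\qquad V_->r,\qquad V_-\ge0.55 .
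\end{equation}
The $C^1$ function $V-S$ has a double zero at $\tau_*$. We show that it is strictly convex for $\vartheta\ge-\frac32$. Since $S'=S-S^3$, its second derivative is $f_1-f_2$, where
\[
f_1=N+S(1-S^2)(3S^2-1),\qquad f_2=\tfrac\lambda{2\tau_*^2}\big[\mathbf 1_{\vartheta<1}+\tfrac{\pi^2}9\cos\tfrac{\pi(1-\vartheta)}3\big],
\]
and $\lambda/(2\tau_*^2)<0.448$. For $\vartheta\ge1$ and for $-\frac32\le\vartheta\le-\frac12$ we have $f_1>0.5>f_2$. For $-\frac12\le\vartheta\le0$ we have $f_1>0.7>f_2$. On $0\le\vartheta\le1$,
\[
f_1''=N-S(1-S^2)(1-39S^2+135S^4-105S^6)<0 .
\]
Indeed $N<0.7$, while the product is log-concave in $S^2\in[0.5,0.69]$ and exceeds $0.75$ at both ends. As $f_1(0)>0.816$ and $f_1(\tau_*)>0.965$, we get
\[
f_1\ge0.965-0.149(1-\vartheta)>0.94-0.245(1-\vartheta)^2\ge f_2 .
\]
So $V>S$ for $\vartheta\ge-\frac32$, $\vartheta\ne1$. Finally, if $r<0.55$ (which includes $\tau\ge\frac32\tau_*$), then $h<0.919$ and $N-\lambda>0.55$. This proves \eqref{V}.

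From now on $x=1-c$ and $y=1-h$. If $y\le\frac16$, then $\tau<0.63$, and Taylor's formula gives
\begin{equation}\label{cos}
1-\cos\phi\ge3.5\tau^2-2.1\tau^4\ge3\tau^2-\tau^4\ge6y .
\end{equation}
If $y\ge\frac16$ and $\tau\le\frac32$, then $\cos\phi\le0$. If $\tau\ge\frac32$, then $\M\ge N-0.27>1\ge\bar\kappa$, and the lemma holds.

\medskip
\textit{Step 2. A criterion.} For $0\le\chi<1$, apply the Cauchy-Schwarz inequality to \eqref{kappa}, giving $F_\pm$ the weight $1\mp\chi$. This yields
\begin{gather*}
\bar\kappa^2\le EX^2+J^2\big[s^2A^2+r^2B^2-h\Pi(\epsilon_2-\chi\epsilon_1)\big],\\
J^2=\frac{\sigma^2(1-\chi hc)}{(1-h^2c^2)(1-\chi^2)},\qquad E=J^2T^2\,\frac{1+\chi hc}{1-h^2c^2}.
\end{gather*}
Suppose $Js<m_A$ and $Jr<m_B$. Take $m_0\in[\frac12,m]$ and positive numbers $t_A\in[Js,m_A]$, $t_B\in[Jr,m_B]$. We claim that $\bar\kappa<\M$ if, for both $t=t_A$ and $t=t_B$,
\begin{equation}\label{crit}
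\Gamma:=2tm_0-t^2>E,\qquad\Theta:=\sqrt{\Gamma(\Gamma-E)}>\max\{|d_1|,|d_2|\},
\end{equation}
where $d_1=2tc\ell+\frac h2J^2\chi$ and $d_2=\frac h2(1.04t-J^2)$.

Let $Q=X^2+Y^2$, so that $Q\ge2AB$. If $Q=0$, then $A=1$ or $B=1$, and the claim is clear. Otherwise define $n>0$ and $k$ by
\[
nQ=m_0Q-2\Pi(c\ell\epsilon_1+0.26h\epsilon_2),\qquad kQ=EX^2-hJ^2\Pi(\epsilon_2-\chi\epsilon_1).
\]
By \eqref{crit}, for both values of $t$,
\[
(2tn-t^2-k)Q=(\Gamma-E)X^2+\Gamma Y^2-2XY(d_1\epsilon_1+d_2\epsilon_2)>0 .
\]
Hence $n^2-k>\max_t(n-t)^2\ge\frac14(t_A-t_B)^2$. Since $A^2+B^2+Q=1$,
\begin{align*}
\M^2-\bar\kappa^2&\ge(t_AA^2+t_BB^2+nQ)^2-(t_A^2A^2+t_B^2B^2+kQ)\\
&=(n^2-k)Q^2-(t_A-t_B)^2A^2B^2\\
&\quad+(2t_An-t_A^2-k)A^2Q+(2t_Bn-t_B^2-k)B^2Q>0 .
\end{align*}

\textit{Step 3. The case $y\ge\frac16$, $\tau\le\frac32$.} Take $\chi=0$, $m_0=N-\frac\lambda2\ge0.6975$, $t_B=N-\lambda>r$ and $t_A=\max\{Js,t_B\}$. We have $Js<m_A$, because $J\le1-c^2T^2/2$ and $s(1-T^2/2)<0.8<P$. Moreover $\ell\le\lambda$, $0.5813\le hm_0\le\Lambda$, and
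\[
E=J^2(1-h^2J^2)\le\tfrac1{4h^2}\le0.74m_0^2 .
\]

If $t>m_0$, then $t=Js$, and $t-m_0\le\frac32\lambda$ by \eqref{tangent}. So $\Gamma\ge0.91m_0^2$ and $\Theta>0.19$. Since $cJ\le(1+T)^{-1}=(2s^2)^{-1}$, we get $d_1\le\lambda/s<0.16$. Also $|d_2|=\frac h2J|1.04s-J|<0.12$.

If $N-\lambda\le t\le m_0$, then $\Gamma\ge0.99m_0^2$ and $\Theta\ge0.497m_0^2>\max\{0.24,\,0.34m_0\}$. Here $d_1\le0.28m_0$ and $-0.15\le d_2\le0.333-\frac12hJ^2$. This suffices when $hJ^2\ge0.2$. Otherwise $E\le0.2/h\le0.5m_0^2$, and then $\Theta>0.338$. Thus \eqref{crit} holds.

\medskip
\textit{Step 4. The case $y\le\frac16$, $c\le\frac12$.} Take $\chi=hc/5$, $t_A=Js$, $t_B=\max\{r,0.55\}$ and $m_0=N-\frac58\lambda+\frac34\lambda y$. By \eqref{cos}, $m_0\le m$ and $\ell\le0.21h^2$. We have
\[
0.71\le J^2\le(1-T^2c^2)(1-0.16h^2c^2),
\]
so $J\le\sigma^2+c^2(0.92-0.42T^2)$. Using $s\le(1+T/2)/\sqrt2$,
\[
s(0.92-0.42T^2)\le0.651+0.326T-0.296T^2<0.709+0.319T^2\le P .
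\]
With \eqref{V} this gives $Js<m_A$ unless $(\tau,c)=(\tau_*,0)$. Also $Jr<m_B$ and $t_B\le m_B$.

Both values of $t$ lie in $[0.55,s]$, and $sh\le0.77$. Therefore
\[
d_1\le s\ell+\tfrac1{20}h^2\le0.214h,\qquad|d_2|\le0.214h .
\]
Next, $|t-m_0|\le N+\lambda-m_0$ and $N\ge\Lambda(1+y+y^2)$, so
\[
\Gamma\ge(N+\lambda)\big(N-\tfrac94\lambda+\tfrac32\lambda y\big)\ge0.253+0.86y+1.24y^2 .
\]
The function $\sigma^2/(1-h^2c^2)^2$ increases on $0\le c\le\frac12$, and $T^2=2y-y^2$. Hence
\[
E\le\frac{1.347\,T^2}{(1+T^2/3)^2}\le1.347(T^2-0.573T^4)\le2.7y-3.9y^2 .
\]
It follows that $\Gamma-E\ge0.253-1.84y+5.14y^2>0$ and
\[
\Theta^2-0.046h^2\ge0.018-0.159y+2.13y^3>0.001 .
\]
Since $0.214^2<0.046$, condition \eqref{crit} holds.

\medskip
\textit{Step 5. The case $y\le\frac16$, $c\ge\frac12$.} Here we use $4\bar\kappa\le1+w_-F_-+w_++F_+$. Put
\[
\rho=1-hc=x+cy\in(0,\tfrac7{12}],\qquad q=\frac{x-y}\rho=hw_--c,\qquad\gamma=\frac{T^2}{1+hc}\ge y,
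\]
and $z=4m-2-w_+-\gamma$. Since $w_-T^2/\rho=1-q^2$, \eqref{V} gives
\begin{equation}\label{form}
4(\M-\bar\kappa)\ge K_1X^2+K_2Y^2+K_3A^2+K_4B^2-2\Pi(l_1\epsilon_1+l_2\epsilon_2),
\end{equation}
where
\begin{gather*}
K_1=q^2+z,\qquad K_3=4\sigma^2s+4c^2P-1-w_+-s^2(1+w_-),\\
K_2=1+z+\gamma,\qquad K_4=4\sigma^2r+4c^2P-1-w_+-r^2(1+w_-),\\
l_1=4c\ell+\tfrac h2(w_--1),\qquad l_2=\tfrac h2(1.08-w_-).
\end{gather*}
The right side of \eqref{form} is positive once all $K_i>0$ and
\begin{equation}\label{goal}
\sqrt{K_1K_2}+\sqrt{K_3K_4}>\max\{|l_1|,|l_2|\}.
\end{equation}
By \eqref{cos}, $l_1\le L:=6\lambda c(1-2y)+\frac h2(w_--1)$.

We start with $K_1$ and $K_2$. From \eqref{cos}, $N\ge\Lambda(1+y)$ and $w_++\gamma\le x+y+xy$, we have
\begin{equation}\label{z}
z\ge-x+2\lambda\sigma^2+y(0.557+c+1.672c^2)\ge-0.582x+1.47y .
\end{equation}
Note also the identity $K_1K_2-(q+z)^2=z(1-q)^2+\gamma K_1$. If $z>0$, its right side is nonnegative. If $z\le0$, then $u=y/x<0.4$ and $\frac{1-u}{1+u}\le q\le1$, so
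\begin{gather*}
K_1\ge\Big(\frac{1-u}{1+u}\Big)^2-0.291+0.735u>0.18,\\
-z(1-q)^2\le\frac{4u(0.582-1.47u)}{(1+u)^2}\,y\le0.17y .
\end{gather*}
In both cases
\begin{equation}\label{K12}
K_2\ge K_1>0,\qquad\sqrt{K_1K_2}\ge q+z .
\end{equation}

Now write $K_3=K-D$ and $K_4=K+D$. As $s+r=\sqrt{2-y}$ and $s-r=\sqrt y$,
\begin{align*}
K&=2\sigma^2\sqrt{2-y}+4c^2P-1-w_+-\tfrac12(1+w_-),\\
D&=\sqrt y\,\big[\tfrac12\sqrt{2-y}\,(1+w_-)-2\sigma^2\big].
\end{align*}
From $\frac{12}7\sigma^2\le w_-\le1+c$ we get
\begin{equation}\label{D}
0\le D\le\sqrt y\,(2c^2+0.708c-0.585)\le2.68c^3\sqrt y .
\end{equation}
To bound $K$ we use
\begin{gather*}
2\sqrt{2-y}\ge2.828-0.73y,\qquad4P\ge2+6\lambda+4\Lambda y,\\
w_+\le x+0.55xy,\qquad w_-=1+hc-c^2T^2/\rho .
\end{gather*}
Let $G=c^3(0.37\rho+5.2y)$, so that $0<G\le c^3(0.37x+5.57y)$. By \eqref{z},
\begin{align}
K-L+q+z&=2\sigma^2\sqrt{2-y}+4c^2P-1-w_+-\tfrac y2(1+w_-)\nonumber\\
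&\quad-6\lambda c(1-2y)-c+z\nonumber\\
&\ge x(0.106+0.27c)+y(4.95c^2+2.72c-1.73)\ge G.\label{G}
\end{align}
For the last inequality, subtract $0.37c^3$ and $5.57c^3$ from the two brackets. The results are concave on $[\frac12,1]$ and positive at both ends.

Since $c^2T^2/\rho\ge1.8c^3y/\rho+3c^2xy$, we also have
\begin{align*}
2K-G-c^3\Big(0.67+\frac{1.8y}\rho\Big)&\ge c-0.344+0.016c^2-1.04c^3+0.37c^4\\
&\quad+y(9.57c^2+2.1c-2.56-8.57c^3).
\end{align*}
The right side is concave in $c\in[\frac12,1]$. Its end values are at least $0.053-0.189y$ and $0.002$, so it is positive. By the Cauchy-Schwarz inequality and \eqref{D},
\[
G(2K-G)>c^6y\big(\sqrt{0.37\cdot1.8}+\sqrt{5.2\cdot0.67}\big)^2\ge D^2 .
\]
Thus $K>0$ and $K_3K_4>(K-G)^2$. In particular $K_3,K_4>0$. By \eqref{K12} and \eqref{G}, the left side of \eqref{goal} exceeds $L$.

If $w_-\ge1$, then $|l_1|,|l_2|\le L$, and \eqref{goal} follows. If $w_-<1$, then $-l_1\le l_2$ and $l_2>0$, so it is enough to show $\sqrt{K_3K_4}>l_2$. In this case $c>h\ge\frac56$ and $w_+<0.19$. Hence
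\[
K_3+s^2(1+w_-)>1.63>2.08s^2,\qquad K_4+r^2(1+w_-)>1.3>2.08r^2 ,
\]
which gives $\sqrt{K_3K_4}>rs(1.08-w_-)=l_2$. This completes the proof of Lemma \ref{lem} and of \eqref{sharp}. \qed

\subsection*{Optimality}

Let $e_1,e_2,e_3$ be the standard basis. For $1\le j\le n$ put
\[
\eta_j=e_1+\varepsilon2^j(e_2+e_3),\qquad\zeta_j=e^{\tau_*}e_2+\varepsilon2^j(e_3+e_1).
\]
With an even nonnegative mollifier $\varphi$ of integral one and radius $\varepsilon'$, define
\[
\widehat v(\xi)=\frac1{4n}\sum_{j,\pm}\big[\varphi(\xi\pm\eta_j)P_\xi e_2+\varphi(\xi\pm\zeta_j)P_\xi e_3\big].
\]
We let $\varepsilon'\to0$, then $\varepsilon\to0$, then $n\to\infty$.

Consider the $2n(n-1)$ frequencies $\eta_j-\eta_k$, $\zeta_j-\zeta_k$ with $j\ne k$, and the $4n^2$ frequencies $\pm\eta_j\pm\zeta_k$. Each arises from exactly one unordered pair of modes, and so contributes $\kappa/(16n^2)$ to $\|\NL(v)\|_{-1}$ in the limit. In the first group the output frequency makes a limiting angle $\pi/4$ with the line of polarization, so $\kappa\to1$. In the second group $\kappa\to S(\tau_*)$. Therefore
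\[
\liminf\|\NL(v)\|_{-1}\ge\frac{1+2S(\tau_*)}8,\qquad\|v\|_{-1}\|v\|_1\to\frac{1+\cosh\tau_*}2 .
\]
So the constant in \eqref{sharp} is sharp.

Given $R>R_*$, a multiple $v_0$ of such a field satisfies $\|v_0\|_{-1}=R$ and $\|\NL(v_0)\|_{-1}>\|v_0\|_1$. Its solution is $C^1$ in time with values in $H^1\subset\X^{-1}$. The Fourier supports of $v_0$ and $\NL(v_0)$ are disjoint, so
\[
\|v(t)\|_{-1}=R+t\big(\|\NL(v_0)\|_{-1}-\|v_0\|_1\big)+o(t).
\]
This proves (ii).

\subsection*{Beyond $R_*$}

To prove (iii) we use a second functional,
\[
\mathcal I=\iint\frac{2\,d\nu(\eta)d\nu(\zeta)}{|\eta|^2+|\zeta|^2}=\iint\sech\tau\,\frac{d\nu d\nu}{|\eta||\zeta|}\le\|v\|_{-1}^2 .
\]
Along a solution, $\frac d{dt}\mathcal I\le-2\|v\|_0^2+\mathcal T$, where
\[
\mathcal T=\iiint\frac{2\kappa(\eta,\zeta)|\eta+\zeta|}{|\eta+\zeta|^2+|\xi|^2}\,d\nu(\eta)d\nu(\zeta)d\nu(\xi)\le\|v\|_{-1}\|v\|_0^2 .
\]
We claim that there is $\theta>0$ such that
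\begin{equation}\label{near}
R_*\|\NL(v)\|_{-1}\ge(1-\theta)\|v\|_{-1}\|v\|_1
\end{equation}
implies
\begin{equation}\label{three}
\|v\|_{-1}\|v\|_1\le1.08\|v\|_0^2,\quad\mathcal I\ge0.9\|v\|_{-1}^2,\quad\mathcal T\le0.51\|v\|_{-1}\|v\|_0^2 .
\end{equation}

Take a sequence of fields satisfying \eqref{near} with $\theta\to0$, normalized by $\|v\|_0=1$ and $\|v\|_{-1}=\|v\|_1$. By \eqref{pair} and \eqref{intM},
\[
\iint(\M-\bar\kappa)\,d\nu d\nu\le\theta\Lambda\iint\cosh\tau\,d\nu d\nu .
\]
Outside any neighborhood of the two exceptional points of Lemma \ref{lem}, the ratio $(\M-\bar\kappa)/\cosh\tau$ has a positive lower bound. This follows from compactness and from $\M\ge N-0.27$. So the measures $\cosh\tau\,d\nu d\nu$ have bounded mass and concentrate at these two points. By the normalization, the mass of $|\xi|^{\pm1}d\nu$ outside a fixed annulus then tends to zero. As $\cosh\tau_*<1.08$, the first two inequalities of \eqref{three} hold eventually.

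Pairs near $(0,1)$ contribute $o(1)$ to $\mathcal T$, since for them either $\kappa$ or $|\eta+\zeta|$ is small. Pairs near $(\tau_*,0)$ have mass at most $\frac12+o(1)$, because $\iint\cos(\pi\tau/\tau_*)\,d\nu d\nu\ge0$. This gives the third inequality and proves the claim.

Let $\mathcal L=\|v\|_{-1}+\varepsilon\mathcal I$, with $\varepsilon$ small in terms of $\theta$, and suppose that
\begin{equation}\label{region}
\mathcal L<R_*+\varepsilon(R_*^2+1).
\end{equation}
Then $\|v\|_{-1}\le R_*+11\varepsilon\le3.2$. At times when \eqref{near} fails,
\[
\tfrac d{dt}\mathcal L\le\big[(1-\theta)R_*^{-1}\|v\|_{-1}-1+\varepsilon\|v\|_{-1}^2\big]\|v\|_1\le-\tfrac\theta2\|v\|_1 .
\]
At the other times \eqref{three} and \eqref{region} give $\|v\|_{-1}\le R_*+2\varepsilon$. With \eqref{ode} we then have
\[
\tfrac d{dt}\|v\|_{-1}\le0.23\varepsilon\|v\|_0^2,\qquad\tfrac d{dt}\mathcal I\le-0.36\|v\|_0^2 .
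\]
In both cases $\frac d{dt}\mathcal L\le-0.1\varepsilon\|v\|_0^2$. So \eqref{region} persists and $\int\|v\|_0^2dt$ is bounded. The solution is therefore global, and it lies in $L^1(\mathbb{R}_+;\X^1)$ by the first inequality in \eqref{ode}. All data with $\|v_0\|_{-1}\le R_*+\varepsilon/2$ satisfy \eqref{region}. This proves (iii) and completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

Let $\mathcal R$ be the set of fields $w$ for which the conclusion holds for every $\varepsilon$. It is closed in $\X^{-1}$ and contains the open ball of radius $R$. For a unit vector $e$ and a real function $f\in\X^0$ put
\[
\mathsf D_ef=-\tfrac14\mathbb{P}\nabla\cdot(f\,e\otimes e),\qquad\text{so that}\quad\|\mathsf D_ef\|_{-1}\le\frac14\int\frac{|e\cdot\xi|}{|\xi|}|\widehat f|\,d\xi .
\]
By an \textit{amplitude} we mean a real $\alpha\in\X^0$ with compact Fourier support.

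\medskip
\textit{Step 1. One stage of the cascade.} Take finitely many amplitudes $\alpha_j$ and unit vectors $e_j\perp k_j$, $j=1,2,\dots$. For large $n$ let $n_j=n^j$ and
\[
W_j=\mathbb{P}\big[n_j\alpha_j\cos(n_jk_j\cdot x)e_j\big].
\]
Then $\|W_j\|_{-1}\to\|\alpha_j\|_0$, and $\mathbb{P}$ changes the bracket by $O(1)$ in $\X^0$. We claim that
\begin{equation}\label{stage}
\operatorname{dist}\Big(\sum W_j,\mathcal R\Big)\to0\quad\Longrightarrow\quad\sum\mathsf D_{e_j}\alpha_j^2\in\mathcal R .
\end{equation}
On $0\le t\le1/n$ consider
\[
u=\sum_j\Big[e^{-n_j^2t}W_j+(1-e^{-2n_j^2t})\mathsf D_{e_j}\alpha_j^2\Big],
\]
which is bounded in $L^2\X^0$. Since $e_j\cdot k_j=0$, we have in $\X^{-1}$
\[
(\Delta+n_j^2)W_j=O(n_j),\qquad\NL(W_j)=-2n_j^2\,\mathsf D_{e_j}\alpha_j^2+O(n_j).
\]
The main term of $\NL(W_j)$ cancels the time derivative of the second summand of $u$. Two different waves contribute $O(n_in_j/(n_i^2+n_j^2))=O(1/n)$ to $\NL(u)$ in $L^1\X^{-1}$. The remaining terms contain one of the fixed fields $\mathsf D_{e_j}\alpha_j^2$, and they also contribute $O(1/n)$. Hence $\partial_tu-\Delta u+\NL(u)=O(1/n)$ in $L^1\X^{-1}$. As $u(0)=\sum W_j$ and $u(1/n)\to\sum\mathsf D_{e_j}\alpha_j^2$, \eqref{stage} follows from \eqref{stab}.

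\medskip
\textit{Step 2. Waves are again of the form $\mathsf D_ef$.} If $e'=e_j\cos\psi+k_j\sin\psi$ with $\sin2\psi\ne0$, differentiation gives
\begin{equation}\label{wave}
W_j=\mathsf D_{e'}\Big(-\frac{8\alpha_j\sin(n_jk_j\cdot x)}{\sin2\psi}\Big)+O(1/n)\quad\text{in }\X^{-1}.
\end{equation}

\textit{Step 3. Square roots.} Every $\mathsf D_ef$ is a limit of fields $\mathsf D_e\alpha^2$, where the $\alpha$ are amplitudes with $\|\alpha\|_0^2\le3\|f\|_0$.

Indeed, let $f\ne0$ and $C=\frac43\|f\|_0$. By the binomial series, the Fourier transform of $\sqrt{C+f}$ is a measure of total variation at most
\[
2\sqrt C-\sqrt{C-\|f\|_0}=\sqrt{3\|f\|_0}.
\]
Let $\chi_\varepsilon=\exp(-\varepsilon^2|x\times e|^2-\varepsilon^4(x\cdot e)^2)$ and $\alpha=\chi_\varepsilon\sqrt{C+f}$. We have $\|\chi_\varepsilon\|_0=1$ and $\chi_\varepsilon^2f\to f$ in $\X^0$ as $\varepsilon\to0$. Also $\|\mathsf D_e\chi_\varepsilon^2\|_{-1}\to0$, by rescaling and dominated convergence. It remains to truncate $\widehat\alpha$ to a large ball.

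\medskip
\textit{Step 4. Iteration.} Let $\mathcal P(\varrho)$ be the statement that $\mathsf D_e\alpha^2\in\mathcal R$ for all $e$ and all amplitudes with $\|\alpha\|_0<\varrho$. By \eqref{stage} with one wave, $\mathcal P(R)$ holds.

Assume $\mathcal P(\varrho)$, and let $24\|\alpha_1\|_0<\varrho^2$. By \eqref{wave} with $\psi=\pi/4$, we have $W_1=\mathsf D_{e'}f+O(1/n)$ with $3\|f\|_0<\varrho^2$. Step 3 gives $\mathsf D_{e'}f\in\mathcal R$, and then \eqref{stage} gives $\mathsf D_{e_1}\alpha_1^2\in\mathcal R$. Thus $\mathcal P(\varrho)$ implies $\mathcal P(\varrho^2/24)$. Since $R>24$, the statement holds for every $\varrho$. By Step 3, $\mathcal R$ contains all fields $\mathsf D_ef$.

Finally, any $w$ is the divergence of the symmetric tensor $\Delta^{-1}(\nabla w+\nabla w^T)\in\X^0$. As in Nash's rank-one decomposition, fix six unit vectors $e_j$ such that the $e_j\otimes e_j$ span the symmetric matrices. Then $w=\sum\mathsf D_{e_j}f_j$ with $f_j\in\X^0$, and by Step 3 it suffices to treat $w=\sum\mathsf D_{e_j}\alpha_j^2$. Choose $e'$ neither parallel nor orthogonal to any $e_j$, and take $k_j$ in the plane of $e_j$ and $e'$. By \eqref{wave} and linearity, $\sum W_j$ is within $O(1/n)$ of a single field $\mathsf D_{e'}f\in\mathcal R$. Now \eqref{stage} gives $w\in\mathcal R$. \qed

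\begin{thebibliography}{99}
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{DPT} R. Dascaliuc, T. N. Pham and E. Thomann, On Le Jan-Sznitman's stochastic approach to the Navier-Stokes equations, Trans. Amer. Math. Soc. 377 (2024), 2335--2365.
\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, Arch. Rational Mech. Anal. 16 (1964), 269--315.
\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\mathbb{R}^m$, with applications to weak solutions, Math. Z. 187 (1984), 471--480.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. 157 (2001), 22--35.
\bibitem{LL} Z. Lei and F.-H. Lin, Global mild solutions of Navier-Stokes equations, Comm. Pure Appl. Math. 64 (2011), 1297--1304.
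\bibitem{Pal} S. Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.
\bibitem{ZL} H. Zhang and Q. Liu, An explicit global existence radius for Navier-Stokes in the Lei-Lin space, arXiv:2612.05338.
\bibitem{ZY} Z. Zhang and Z. Yin, Global well-posedness for the generalized Navier-Stokes system, arXiv:1306.3735.
\end{thebibliography}

\end{document}
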